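\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[top=30truemm,bottom=30truemm,left=30truemm,right=30truemm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator*{\avg}{avg}

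\begin{document}

\title{Repeated Indices in Coset Partitions of Non-solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 20D60; Secondary: 11B25, 20D05}


\begin{abstract}
Addressing a conjecture of Herzog and Sch\"onheim, we prove that every partition of a finite group $G$ into at least two cosets has a repeated index if the nonabelian composition factors of $G$, however numerous, all have order less than $2520$. We also show that if these factors lie in any fixed finite set and a prime $p$ divides one of the indices, then some index occurs $\gg p/(\log p)^2$ times.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A classical theorem of Davenport, Mirsky, Newman and Rado states that $\Z$ cannot be split into finitely many arithmetic progressions with distinct moduli greater than $1$. By a \emph{coset partition} of a group $G$ we mean a decomposition
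\[
G=g_1H_1\sqcup\dots\sqcup g_sH_s,\qquad s\geq 2,
\]
into left cosets of subgroups of finite index. In 1974, Herzog and Sch\"onheim \cite{HS} conjectured that two of the indices $[G:H_i]$ must always coincide. Dividing by the largest normal subgroup contained in every $H_i$, one may assume that $G$ is finite.

Most of the work on this conjecture concerns solvable groups. Berger, Felzenbaum and Fraenkel proved it for nilpotent groups \cite{BFF86} and for pyramidal groups \cite{BFF87}, and Sun \cite{Sun} proved it when the $H_i$ are subnormal. These proofs isolate the largest prime $p$ dividing an index and compare a union of cosets with a union of subgroups of a cyclic group. They show that some index occurs $\gg p/\log p$ times, as Burshtein \cite{Bur} had predicted for $\Z$. Further cases were obtained under conditions on the prime divisors of $|G|$ by Ginosar and Schnabel \cite{GS}, and for small $|G|$ by Margolis and Schnabel \cite{MS}. Very recently, Menon \cite{Menon} proved the conjecture for all solvable groups.

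A second approach, suited to groups that are close to simple, is to bound the sum of the reciprocals of all the indices that occur in $G$. In this way Garonzi and Margolis \cite{GM} treated simple and symmetric groups. Owens and Hart \cite{OH} refined the count and obtained almost simple groups, as well as extensions of a simple group by a group of prime power order. Each of these groups has at most one nonabelian composition factor. Our results place no restriction on the number of such factors, on their position, or on the abelian factors. The first is a bound of Burshtein's type.

\begin{theorem}\label{thm:bounded}
For each finite set $\cL$ of nonabelian finite simple groups there is a constant $c>0$ with the following property. Let $G$ be a finite group whose nonabelian composition factors lie in $\cL$. If a prime $p$ divides one of the indices in a coset partition of $G$, then some index occurs at least $cp/(\log p)^2$ times.
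\end{theorem}

For these groups, then, a counterexample to the conjecture can involve only boundedly many primes. Our main result removes the remaining primes when $\cL$ consists of the seven smallest nonabelian simple groups.

\begin{theorem}\label{thm:main}
The Herzog--Sch\"onheim conjecture holds for every finite group whose nonabelian composition factors have order less than $2520$, that is, are among
\[
A_5,\quad \PSL_2(7),\quad A_6,\quad \PSL_2(8),\quad \PSL_2(11),\quad \PSL_2(13),\quad \PSL_2(17).
\]
\end{theorem}

This class of groups is closed under subgroups, quotients and extensions. It contains, for instance, every subgroup of an iterated wreath product of solvable groups and symmetric groups of degree at most $6$. We do not settle the conjecture for all groups; Section~\ref{sec:conclusion} describes what is missing.

The comparison with cyclic groups is false in \emph{every} non-solvable group (Remark~\ref{rmk:thompson}). The new ingredient here is a weaker comparison, depending on a weight for each prime, which is exact for a single coset and survives group extensions with no loss. It can therefore be checked one simple group at a time. The use of the largest prime comes from \cite{BFF86,BFF87}, and the restriction of a partition to the cosets of a normal subgroup appears in \cite{Menon,OH}. Our proofs do not rely on \cite{Menon}, but the solvable case of Theorem~\ref{thm:main} is Menon's theorem, and we claim no novelty for the parts of the argument that concern only solvable groups. No computer search is involved.

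\section{Preliminaries}\label{sec:prelim}

From now on all groups are finite, and all cosets are left cosets. The index of a coset is that of its subgroup. We begin with some standard facts.

\begin{lemma}\label{lem:cosets}
Let $A=gH$ and $A'=g'H'$ be cosets in $G$, of indices $n$ and $n'$.
\begin{enumerate}[label=(\alph*), font=\normalfont]
\item The set $A\cap A'$ is empty or a coset of $H\cap H'$. In the latter case its size divides $\gcd(|A|,|A'|)$.
\item If $H$ is transitive on $G/H'$, then $|A\cap A'|=|G|/nn'$. This is the case if $\gcd(n,n')=1$.
\item If $N\lhd G$, then $n=[G:HN]\,[N:N\cap H]$, and $A$ meets each coset of $N$ in the empty set or in a coset of $N\cap H$.
\end{enumerate}
\end{lemma}

We call the set of indices occurring in a coset partition of $G$ an \emph{index set} of $G$. By (b), the elements of an index set exceed $1$ and no two of them are coprime.

For a finite set $K$ of positive integers, let $\delta(K)$ be the natural density of the set of \emph{multiples of $K$}, meaning the integers divisible by some element of $K$. For a finite set $P$ of primes, a \emph{$P$-number} is a positive integer with all its prime factors in $P$, and we put $\theta_P\coloneqq\prod_{r\in P}(1-1/r)$.

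\begin{lemma}\label{lem:density}
Let $K$ be a finite set of $P$-numbers.
\begin{enumerate}[label=(\alph*), font=\normalfont]
\item Suppose that every element of $K$ is a multiple of the finite set $D$. Let $J$ be a finite set of $P$-numbers that are multiples of $D$ but not of $K$. Then
\[
\delta(K)\leq\delta(D)-\theta_P\sum_{j\in J}\frac1j.
\]
\item Let $d,e>1$ be coprime. If every element of $K$ is divisible by $d$ or $e$, and no two elements of $K$ are coprime, then
\[
\delta(K)\leq\frac{d+e-1-\min(\varphi(d),\varphi(e))}{de}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the integers whose $P$-part is $j\in J$ have density $\theta_P/j$, and they are multiples of $D$ but not of $K$.

For (b), let $\Sigma$ be a random set of primes of $P$ not dividing $de$, containing each such prime $r$ independently with probability $1/r$. Say that $\Sigma$ \emph{supports} $k$ if every prime factor of $k$ divides $de$ or lies in $\Sigma$. Let $\alpha$ (respectively $\beta$) be the probability that $\Sigma$ supports an element of $K$ coprime to $e$ (respectively $d$). Since $1/r\leq1/2$, two copies of $\Sigma$ can be coupled so as to be disjoint. The first event for one copy and the second event for the other would together produce two coprime elements of $K$. Hence $\alpha+\beta\leq1$.

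The integers divisible by $d$ and coprime to $e$ have density $\varphi(e)/de$, and a proportion at least $1-\alpha$ of them are not multiples of $K$. The same holds with $d,e$ interchanged and $\beta$ in place of $\alpha$. Removing these two disjoint sets from the multiples of $\{d,e\}$, which have density $(d+e-1)/de$, gives the bound.
\end{proof}

We next introduce a deformation of $\delta$.

\begin{definition}\label{def:weight}
A \emph{weight} is a completely multiplicative function $u$ with $1\leq u(r)\leq r$ for every prime $r$. Let $Z_{r,t}$, for $r$ prime and $t\geq1$, be independent random variables, where $Z_{r,t}$ equals $1/u(r)$ with probability $u(r)/r$ and equals $0$ otherwise. Put
\[
X(n)\coloneqq\prod_r\prod_{t=1}^{v_r(n)}Z_{r,t},\qquad \rho_u(K)\coloneqq\E\max_{n\in K}X(n),
\]
where $v_r$ is the $r$-adic valuation and an empty maximum is $0$. If $u(r)<r$ for all odd $r\in P$, we also put
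\[
\kappa_u(P)\coloneqq2\prod_{r\in P\setminus\{2\}}\frac{r}{r-u(r)}.
\]
\end{definition}

Thus $\E X(n)=1/n$, and $X(n)\leq X(n')$ whenever $n'\mid n$. For the constant weight $u=1$ we have $\rho_1=\delta$.

\begin{lemma}\label{lem:rho}
Let $u$ be a weight and $K$ a finite set of positive integers.
\begin{enumerate}[label=(\alph*), font=\normalfont]
\item We have $\rho_u(K)\leq\delta(K)$.
\item If $X'$ is an independent copy of $X$, then for any finitely many pairs $(m_i,k_i)$ of positive integers,
\[
\E\max_iX(m_ik_i)\leq\E\max_iX(m_i)X'(k_i).
\]
\item If $K$ is a nonempty set of $P$-numbers and $\kappa_u(P)$ is defined, then
\[
\sum_{n\in K}\frac1n<\kappa_u(P)\rho_u(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given the $Z_{r,t}$, choose independent $\{0,1\}$-valued variables $Z^*_{r,t}$ with means $Z_{r,t}$. These are distributed as the variables attached to the weight $1$, and the corresponding products satisfy $\E(X^*(n)\mid Z)=X(n)$. Now apply Jensen's inequality to the maximum.

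(b) We use the shifting operation of extremal set theory. For finite sets $S_i$ of pairs $(r,t)$, consider
\[
F=\E\max_i\prod_{(r,t)\in S_i}Z_{r,t}.
\]
Fix $r$ and $t<t'$, and replace $(r,t')$ by $(r,t)$ in every $S_i$ that contains the former but not the latter. We claim that $F$ does not increase. Condition on all variables except $Z=Z_{r,t}$ and $Z'=Z_{r,t'}$. For certain $a,b,c,d\geq0$, the maximum changes from $\max(a,bZ,cZ',dZZ')$ to $\max(a,bZ,cZ,dZZ')$. Nothing happens if $Z=Z'$. The other two outcomes, $(z,0)$ and $(0,z)$ with $z=1/u(r)$, are equally likely, and
\[
\max(a,bz)+\max(a,cz)\geq\max(a,bz,cz)+a.
\]
This proves the claim. The right-hand side in (b) has the form $F$, where $S_i$ contains exactly $v_r(m_ik_i)$ pairs with first entry $r$. A shift that changes some $S_i$ decreases the sum of all the second entries. After finitely many shifts we therefore reach the sets $\{(r,t):t\leq v_r(m_ik_i)\}$, which give the left-hand side.

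(c) For each $m$ that occurs as the odd part of an element of $K$, let $n_m$ be the least such element. Then $\sum_{n\in K}1/n<2\sum_m1/n_m$, since $K$ is finite. Let $E_m$ be the event that, for every odd $r\in P$, the first zero of the sequence $Z_{r,1},Z_{r,2},\dots$ is in position $v_r(m)+1$. These events are disjoint, so
\[
\rho_u(K)\geq\sum_m\E\big(X(n_m)\mathbf 1_{E_m}\big)=\sum_m\frac1{n_m}\prod_{r\in P\setminus\{2\}}\Big(1-\frac{u(r)}r\Big).\qedhere
\]
\end{proof}

Finally, we need to know which indices can occur in a group with prescribed simple quotients. The next lemma is a small part of the O'Nan--Scott theorem, and we include the argument.

\begin{lemma}\label{lem:primitive}
Let $\cT$ be a set of simple groups of order divisible by a prime $p$. Suppose that every simple quotient of $N$ lies in $\cT$, and that $p\nmid|\Out(S)|$ for every nonabelian composition factor $S$ of $N$. Let $H$ be a maximal subgroup of $N$ of index $k$, and let $Q$ be the permutation group induced by $N$ on $N/H$. Then for some $T\in\cT$ one of the following holds:
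\begin{enumerate}[label=(\alph*), font=\normalfont]
\item $Q\cong T$;
\item $k=|T|$;
\item there is a prime power $\ell^a\mid k$ such that $T$ is a section of $\GL_a(\ell)$, and either $k=\ell^a$ or $a\geq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $N=Q$. Every nontrivial quotient of $Q$ maps onto a member of $\cT$. Let $B$ be a minimal normal subgroup of $Q$. It is transitive, so $Q=BH$.

If $B$ is abelian, then $k=|B|=\ell^a$ and $Q/B\leq\GL_a(\ell)$. This gives (a) if $Q=B$ and (c) otherwise.

Suppose that $B=S^j$ with $S$ nonabelian simple. If $j=1$, then $Q/BC_Q(B)$ embeds in $\Out(S)$ and is therefore trivial. So $Q=B\times C_Q(B)$ and $S\in\cT$. Either $C_Q(B)=1$, which gives (a), or $C_Q(B)$ is transitive and $B$ is regular, which gives (b).

If $j\geq2$, then $H$ permutes the $j$ factors of $B$ transitively. Some $T\in\cT$ is thus a section of the symmetric group of degree $j$. It follows that $j\geq p$ and that $T$ is a section of $\GL_j(\ell)$ for every prime $\ell$. The projections of $B\cap H$ to the factors are conjugate under $H$. If they have index $m>1$, then $m^j\mid k$. If they are surjective, then $B\cap H$ is a product of full diagonal subgroups over the blocks of an $H$-invariant partition of the factors \cite[p.~328]{Scott}. The blocks have size at least $2$, so $k=|S|^e$ with $e\geq j/2$, and $2^j\mid k$ because $4$ divides $|S|$. In both cases (c) holds.
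\end{proof}

We write $\ord_t(\ell)$ for the multiplicative order of $\ell$ modulo $t$.

\begin{corollary}\label{cor:degrees}
Let $N$ and $\cT$ be as in Lemma~\ref{lem:primitive}, and let $k$ be the index of a proper subgroup of $N$. Then there is a $T\in\cT$ such that $k$ is divisible either by the index of a maximal subgroup of $T$, or by a prime power $\ell^a>1$ with $a\geq\ord_t(\ell)$ for every prime power $t$ that is coprime to $\ell$ and is the order of an element of $T$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:primitive} to a maximal overgroup. In case (c), the group $\GL_a(\ell)$ has an element of order $t$. One of its eigenvalues has order $t$, and so has degree $\ord_t(\ell)$ over $\mathbb F_\ell$.
\end{proof}

\section{An Inequality for Unions of Cosets}\label{sec:union}

A theorem of Rogers \cite[Chapter V, \S3]{HR} states that a union of residue classes with moduli $n_i$ has density at least $\delta(\{n_i\})$. Analogues for cosets underlie \cite{BFF86,BFF87,Sun}. For a weight $u$, let $\cR_u$ be the class of groups $G$ such that
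\begin{equation}\label{eq:rogers}
\Big|\bigcup_iA_i\Big|\geq|G|\,\rho_u(\{n_i\})
\end{equation}
for every family of cosets $A_i\subseteq G$ with indices $n_i$. If one of the $n_i$ divides all the others, then the right-hand side is $|G|/n_i$ and \eqref{eq:rogers} holds. In particular, groups of prime order lie in $\cR_u$.

Given $N\lhd G$ and a family of cosets $A_i=g_iH_i$ $(i\in I)$, we will write
\[
n_i\coloneqq[G:H_i],\qquad k_i\coloneqq[N:N\cap H_i],\qquad K_I(x)\coloneqq\{k_i: i\in I,\ A_i\cap x\neq\varnothing\}
\]
for $x\in G/N$. The symbol $\avg_x$ denotes the average over $G/N$.

\begin{lemma}\label{lem:fibre}
If $G/N\in\cR_u$, then $\rho_u(\{n_i:i\in I\})\leq\avg_x\rho_u(K_I(x))$.
\end{lemma}

\begin{proof}
The image $\bar A_i$ of $A_i$ in $G/N$ is a coset of index $m_i=n_i/k_i$. For real numbers $c_i\geq0$, applying \eqref{eq:rogers} to each level set gives
\[
\avg_x\max_ic_i\mathbf 1_{\bar A_i}(x)=\int_0^\infty\frac{\big|\bigcup_{c_i>y}\bar A_i\big|}{|G/N|}\,dy\geq\E\int_0^\infty\max_{c_i>y}X(m_i)\,dy\geq\E\max_ic_iX(m_i).
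\]
Now put $c_i=X'(k_i)$, take the expectation over $X'$, and apply Lemma~\ref{lem:rho}~(b).
\end{proof}

\begin{corollary}\label{cor:extension}
If every nonabelian composition factor of $G$ lies in $\cR_u$, then $G\in\cR_u$.
\end{corollary}

\begin{proof}
By induction it suffices to show that $G\in\cR_u$ when $N$ and $G/N$ lie in $\cR_u$. By Lemma~\ref{lem:cosets}~(c) and \eqref{eq:rogers} for $N$, the $A_i$ cover a proportion at least $\rho_u(K_I(x))$ of each $x\in G/N$. Average over $x$ and apply Lemma~\ref{lem:fibre}.
\end{proof}

\begin{corollary}\label{cor:supply}
Suppose that $G/N\in\cR_u$, that $\kappa_u(P)$ is defined, and that $I$ is nonempty. If the $n_i$ are $P$-numbers and no value occurs more than $M$ times among them, then
\[
\sum_{i\in I}\frac1{n_i}<M\kappa_u(P)\avg_x\delta(K_I(x)).
\]
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:rho}~(c), Lemma~\ref{lem:fibre} and Lemma~\ref{lem:rho}~(a).
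\end{proof}

\begin{remark}\label{rmk:thompson}
Weights cannot be avoided, because $\cR_1$ is exactly the class of solvable groups. One inclusion is Corollary~\ref{cor:extension}. For the other, Thompson \cite[Corollary 3]{Thompson} proved that a non-solvable group contains nontrivial elements $x,y,z$ of pairwise coprime orders $a,b,c$ with $xyz=1$. The cosets $\langle x\rangle$, $x\langle y\rangle$ and $\langle z\rangle$ meet in pairs at the three distinct points $x$, $xy$ and $1$. Their union thus has $a+b+c-3$ elements, whereas \eqref{eq:rogers} with $u=1$ would require $a+b+c-2$.
\end{remark}

\section{Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

Call a coset partition of $G$ \emph{faithful} if no nontrivial normal subgroup lies in every $H_i$. Every coset partition induces a faithful one, with the same indices, on a quotient of $G$. We may therefore restrict to faithful partitions in both theorems.

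\begin{lemma}\label{lem:count}
Consider a faithful coset partition of $G$ in which no index occurs more than $M$ times. Suppose that $|G|$ is a $P$-number, that $\kappa_u(P)$ is defined, and that $1\neq N\lhd G$ satisfies $G/N\in\cR_u$. Then $N$ has an index set $K$ with
\[
M\kappa_u(P)\delta(K)>1.
\]
\end{lemma}

\begin{proof}
The set $I=\{i:N\not\leq H_i\}$ is nonempty. The parts $A_i$ with $i\notin I$ are unions of cosets of $N$. Hence $\bigcup_{i\in I}A_i$ is the preimage of a set $U\subseteq G/N$, and $\sum_{i\in I}1/n_i=|U|/|G/N|$. If $x\notin U$, then $K_I(x)$ is empty. If $x\in U$, then the sets $A_i\cap x$ translate to a coset partition of $N$, so $K_I(x)$ is an index set of $N$. The result follows from Corollary~\ref{cor:supply}.
\end{proof}

For a set $\cT$ of simple groups, let $G^{\cT}$ be the smallest normal subgroup of $G$ such that $G/G^{\cT}$ has no composition factor in $\cT$. Since $(G^\cT)^\cT$ is characteristic in $G^\cT$, it equals $G^\cT$. Thus every simple quotient of $G^\cT$ lies in $\cT$. We write $C_p$ for the cyclic group of order $p$.

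\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We first find a weight $u$ with $\cL\subseteq\cR_u$. Let $u(2)=2$, let $u(r)=r-\eta$ for the odd primes dividing the order of a member of $\cL$, and let $u(r)=1$ otherwise. Consider a family of cosets in some $S\in\cL$, with $A_1$ the largest. If their union is $A_1$, then $n_1$ divides every $n_i$ and \eqref{eq:rogers} holds. Otherwise the left-hand side of \eqref{eq:rogers} is at least $|A_1|+1$, while the right-hand side tends to $|A_1|$ as $\eta\to0$. There are only finitely many families, so some $\eta\in(0,1)$ works for all of them.

Now consider a faithful coset partition of $G$, and let $M$ be the largest number of times that an index occurs. At the cost of decreasing $c$, we may assume that $p$ is the largest prime dividing $|G|$, and that $p>|\Aut(S)|$ for all $S\in\cL$. Let $P$ be the set of primes up to $p$, and let $N=G^{\{C_p\}}$. Then $G/N\in\cR_u$ by Corollary~\ref{cor:extension}, and $\kappa_u(P)\ll_\cL\log p$ by Mertens' theorem.

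By Corollary~\ref{cor:degrees}, every element of an index set $K$ of $N$ is divisible by $p$ or by one of the numbers
\begin{equation}\label{eq:d-ell}
d_\ell\coloneqq\ell^{\ord_p(\ell)},\qquad \ell<p\text{ prime}.
\end{equation}
These are distinct, greater than $1$, and congruent to $1$ modulo $p$. Hence
\[
\delta(K)\leq\frac1p+\sum_{j=1}^p\frac1{jp}\ll\frac{\log p}p,
\]
and Lemma~\ref{lem:count} gives $M\gg_\cL p/(\log p)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The weight used in Section~\ref{sec:bounded} is far too wasteful when $p$ is small. We work instead with the weight $w$ given by
\[
w(2)=w(5)=w(7)=2,\qquad w(11)=w(13)=w(17)=3,
\]
and $w(r)=1$ for all other primes, including $r=3$. Our first task is to show that the seven simple groups of Theorem~\ref{thm:main} lie in $\cR_w$.

It is convenient to use sizes in place of indices. For $h$ dividing $|G|$, let $Y(h)=|G|X(|G|/h)$, so that $\E Y(h)=h$. For cosets of sizes $h_i$, the right-hand side of \eqref{eq:rogers} is
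\[
\Phi(h_1,\dots,h_s)\coloneqq\E\max_iY(h_i).
\]
Let $g=\gcd(h,h')$. The variables $Y(h)$ and $Y(h')$ are both nonzero exactly when $Y(g)$ is, and therefore
\begin{equation}\label{eq:omega}
\omega(h,h')\coloneqq\E\min(Y(h),Y(h'))=g\min\big(w(h/g),w(h'/g)\big)\geq g.
\end{equation}
For any $j<s$ we have
\begin{equation}\label{eq:greedy}
\Phi(h_1,\dots,h_s)\leq\Phi(h_1,\dots,h_{s-1})+h_s-\omega(h_j,h_s).
\end{equation}
Say that $h'$ \emph{dominates} $h$ if the odd part of $h$ divides $h'$ and $w(h)\leq w(h')$; this holds in particular if $h\mid h'$. Since $Z_{2,t}=1/2$ always, domination implies $Y(h)\leq Y(h')$. A coset whose size is dominated by that of another can thus be discarded. So it suffices to check \eqref{eq:rogers} for \emph{reduced} families, which contain no such coset. The sizes in a reduced family have distinct odd parts.

\begin{lemma}\label{lem:three}
If no prime greater than $17$ divides $|G|$, then \eqref{eq:rogers} holds with $u=w$ for every family of at most three cosets in $G$.
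\end{lemma}

\begin{proof}
For at most two cosets this follows from Lemma~\ref{lem:cosets}~(a), \eqref{eq:omega} and \eqref{eq:greedy}. Consider a reduced family of three. Put $g=\gcd(h_1,h_2,h_3)$, $g_{ij}=\gcd(h_i,h_j)$ and $\omega_{ij}=\omega(h_i,h_j)$. We can write
\[
g_{23}=gx,\quad g_{13}=gy,\quad g_{12}=gz,\qquad h_1=gayz,\quad h_2=gbxz,\quad h_3=gcxy,
\]
where $x,y,z$ are pairwise coprime, and so are $a,b,c$. Let $L=\sum_ih_i-\sum_{i<j}g_{ij}$. By inclusion--exclusion, the union of the cosets has at least $L$ elements.

Suppose first that one of $a,b,c$ is $1$, say $a$. Then $y,z\geq2$, since $h_1$ divides neither $h_2$ nor $h_3$. If $|A_1\cap A_2|=g_{12}$ and $|A_1\cap A_3|=g_{13}$, then these two sets have coprime indices $y$ and $z$ in $A_1$, so $|A_1\cap A_2\cap A_3|=g$. Otherwise one of the two sets has at most half the stated size, and so falls short of it by at least $g$. Either way the union has at least $L+g$ elements, and $\Phi\leq L+g$ by Lemma~\ref{lem:rho}~(a).

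Now suppose that $a,b,c>1$. By \eqref{eq:greedy}, we will have $\Phi\leq L$ once two of the $\omega_{ij}$ have sum at least $g_{12}+g_{13}+g_{23}$. Note that $w(m)\geq2$ for each divisor $m$ of $|G|$ that is not a power of $3$. We may assume that $3\nmid bc$, so that $\omega_{23}\geq2g_{23}$. If $x\geq y$, then $\omega_{23}+\omega_{12}$ is large enough, and if $x\geq z$, then $\omega_{23}+\omega_{13}$ is. Otherwise $y,z>x$, and by symmetry we may assume that $3\nmid y$. Then $w(ay),w(bx)\geq2$, so $\omega_{12}\geq2g_{12}\geq g_{12}+g_{23}$, and $\omega_{12}+\omega_{13}$ is large enough.
\end{proof}

To go beyond three cosets, we need the following data, which can be read off from the lists of maximal subgroups in \cite{Atlas}.

\begin{center}
\begin{tabular}{l|l|l}
$S$ & orders of proper subgroups & indices of maximal subgroups\\ \hline
$A_5$ & $1,2,3,4,5,6,10,12$ & $5,6,10$\\
$\PSL_2(7)$ & $1,2,3,4,6,7,8,12,21,24$ & $7,8$\\
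$A_6$ & $1,2,3,4,5,6,8,9,10,12,18,24,36,60$ & $6,10,15$\\
$\PSL_2(8)$ & $1,2,3,4,6,7,8,9,14,18,56$ & $9,28,36$\\
$\PSL_2(11)$ & $1,2,3,4,5,6,10,11,12,55,60$ & $11,12,55$\\
$\PSL_2(13)$ & $1,2,3,4,6,7,12,13,14,26,39,78$ & $14,78,91$\\
$\PSL_2(17)$ & the divisors of $16$, $18$, $24$ and $136$ & $18,102,136,153$
\end{tabular}
\end{center}

\noindent In each case $|\Out(S)|\leq4$.

\begin{lemma}\label{lem:seven}
Each of these seven groups lies in $\cR_w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three}, we need only treat reduced families of at least four cosets of proper subgroups. There are none in $A_5$, and none in $\PSL_2(7)$ since $21$ dominates $7$. Among the orders in the relevant rows of the table, $60$ dominates those with odd part $1$, $3$ or $5$; $55$ dominates those with odd part $1$, $5$ or $11$; and $78$ dominates those with odd part $1$, $3$ or $13$. So none of $60,55,78$ occurs. In $\PSL_2(13)$, the order $39$ dominates $1,2,3,6,13$, while $12$ and $26$ each dominate $4$. Hence the family has exactly four members, and there are three cases. Let $r$ be the largest prime dividing $|S|$.

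\emph{Case 1: $S=\PSL_2(13)$ and the sizes are $39,26,12,7m$ with $m\in\{1,2\}$.} The six pairwise greatest common divisors have sum $19+2m$. On the other hand,
\[
\omega(39,26)+\omega(39,12)+\omega(12,7m)\geq13+9+m\geq19+2m,
\]
so \eqref{eq:rogers} follows from \eqref{eq:greedy} and inclusion--exclusion.

In the other two cases the family consists of a coset $A$ of size $rm$, with $m$ a power of $2$, and three cosets $B_1,B_2,B_3$ of sizes prime to $r$, where $a=|B_1|$ is a power of $2$. As the family is reduced, $a>w(r)m$, and so $\omega(a,rm)=w(r)m$. Put $W=B_1\cup B_2\cup B_3$ and $\Phi_0=\Phi(|B_1|,|B_2|,|B_3|)$. By \eqref{eq:greedy}, it suffices to prove that
\begin{equation}\label{eq:four}
|A\cap W|\leq w(r)m+(|W|-\Phi_0).
\end{equation}
Here $|W|\geq\Phi_0$ by Lemma~\ref{lem:three}, and $A$ meets any coset of size prime to $r$ in at most $m$ points.

\emph{Case 2: $r\geq11$.} Then $|A\cap W|\leq3m=w(r)m$.

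\emph{Case 3: $S$ is $A_6$ or $\PSL_2(8)$.} Now $w(r)=2$, and we may write $|B_2|=3b$ and $|B_3|=9c$, where $8\geq a>b>c$ are powers of $2$. By \eqref{eq:greedy}, $\Phi_0\leq a+2b+6c$. If two of the $B_i$ lie in a single coset of size prime to $r$, then $|A\cap W|\leq2m$ and we are done. Let $H_i$ be the subgroup of which $B_i$ is a coset.

Suppose that $b=2$, so $c=1$. If $|B_2\cap B_3|=3$, then $H_2\cap H_3$ is normal in both $H_2$ and $H_3$. Its normalizer is a proper subgroup of order divisible by $18$, hence prime to $r$, and one of its cosets contains $B_2\cup B_3$. Otherwise $|B_2\cap B_3|\leq1$, so that
\[
|W|\geq a+6+9-2-1-1\geq\Phi_0+1,\qquad |A\cap W|\leq2m+1,
\]
and \eqref{eq:four} holds.

Suppose that $b=4$. Then $S=A_6$ and $a=8$, and $H_2\cong A_4$ because $A_6$ has no element of order $6$. If $|B_1\cap B_2|=4$, then $H_1\cap H_2$ is normal in both $H_1$ and $H_2$. Its normalizer has order $24$, and one of its cosets contains $B_1\cup B_2$. Otherwise $|B_1\cap B_2|\leq2$. Also $|B_2\cap B_3|\leq3$, since $A_4$ has no subgroup of order $6$. Thus
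\[
|W|\geq8+12+9c-2-3-c\geq\Phi_0+2c-1,\qquad|A\cap W|\leq2m+c,
\]
and \eqref{eq:four} holds again.
\end{proof}

We turn to the choice of the normal subgroup. Arrange the simple groups allowed in Theorem~\ref{thm:main} in the sequence of \emph{blocks} $\cT$ listed in Table~\ref{tab:blocks}. The orders of the members of a block have the same largest prime factor $p$, and we let $P$ be the set of primes up to $p$. To the block we attach the weight $u$ that agrees with $w$ at every prime, except that $u(p)=1$ if $p$ is odd and $\cT\neq\{\PSL_2(8)\}$. Then $u$ and $w$ agree at the primes dividing the order of any nonabelian group in an earlier block, so all such groups lie in $\cR_u$.

Say that $N$ has \emph{type} $\cT$ if its composition factors lie in $\cT$ or in earlier blocks, and its simple quotients lie in $\cT$. By Corollary~\ref{cor:degrees}, the index of every proper subgroup of such a group is a multiple of the set $D$ in the table. Here we have taken $t=p$, and also $t=9$ for $\PSL_2(8)$ and $\PSL_2(17)$, and $t=7$ for $\PSL_2(13)$.

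\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$\cT$ & $\kappa_u(P)$ & $D$\\ \hline
$C_2$ & $2$ & $2$\\
$C_3$ & $3$ & $3,4$\\
$C_5,A_5,A_6$ & $15/4$ & $5,6,2^4,3^4$\\
$C_7,\PSL_2(7)$ & $35/6$ & $7,8,3^6,5^6$\\
$\PSL_2(8)$ & $7$ & $9,28,2^6,5^6,7^3$\\
$C_{11},\PSL_2(11)$ & $77/10$ & $11,12,2^{10},3^5,5^5,7^{10}$\\
$C_{13}$ & $1001/96$ & $13,27,2^{12},5^4,7^{12},11^{12}$\\
$\PSL_2(13)$ & $1001/96$ & $14,78,91,169,2^{12},3^6,5^6,7^{12},11^{12}$\\
$C_{17}$ & $17017/1280$ & $17,256,3^{16},5^{16},7^{16},11^{16},13^4$\\
$\PSL_2(17)$ & $17017/1280$ & $18,102,136,153,256,289,3^{16},5^{16},7^{16},11^{16},13^4$\\
$C_p$ $(p=19,23,\dots)$ & $96/(35\theta_P)$ & $p$ and the $d_\ell$ of \eqref{eq:d-ell}
\end{tabular}
\medskip
\caption{The blocks, in order.}\label{tab:blocks}
\end{table}

\begin{lemma}\label{lem:blocks}
Let $K$ be an index set of a group $N$ of type $\cT\neq\{C_7,\PSL_2(7)\}$. Then $\kappa_u(P)\delta(K)\leq1$.
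\end{lemma}

\begin{proof}
We use throughout that no two elements of $K$ are coprime. The block $\{C_2\}$ is immediate, and for $\{C_3\}$ Lemma~\ref{lem:density}~(b) gives $\delta(K)\leq1/3$.

\emph{The block $\{C_5,A_5,A_6\}$.} If $K$ contains a power of $2$, $3$ or $5$, then that prime divides every element of $K$. The elements of $K$ are then multiples of $\{6,10,16\}$, $\{6,15,81\}$ or $\{5\}$ respectively. If $K$ contains no prime power, they are multiples of $\{6,10,15\}$. The four densities are $4/15$, $83/405$, $1/5$ and $4/15$.

\emph{The block $\{\PSL_2(8)\}$.} Applying Lemma~\ref{lem:density}~(b) to the elements divisible by $9$ or $28$, we obtain
\[
\delta(K)\leq\tfrac{30}{252}+2^{-6}+5^{-6}+7^{-3}<0.138<\tfrac17.
\]

\emph{The block $\{C_{11},\PSL_2(11)\}$.} It suffices to show that $\delta(K)<0.129$. If $11\in K$, then $\delta(K)=1/11$. Suppose that $12\in K$. The corresponding subgroup is maximal, and by Lemma~\ref{lem:primitive} the group induced on its cosets is $Q=\PSL_2(11)$. By Lemma~\ref{lem:cosets}~(b), every other subgroup in the partition has intransitive image in $Q$. The index of this image is therefore not $1$ or $11$, so it is divisible by $12$, $55$ or $66$. Hence $\delta(K)\leq\frac1{12}+\frac1{55}+\frac1{66}<0.117$.

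Now suppose that $11,12\notin K$. We have $\theta_P=16/77$, and the last four elements of $D$ have reciprocal sum less than $0.0055$. If $24\in K$, then the elements of $K$ divisible by $11$ are divisible by $22$ or $33$. As $\delta(\{12,22,33\})=3/22$, Lemma~\ref{lem:density}~(a) gives
\[
\delta(K)\leq\tfrac3{22}+0.0055-\tfrac{16}{77}\cdot\tfrac1{12}<0.125.
\]
If $24\notin K$, it gives
\[
\delta(K)\leq\tfrac16+0.0055-\tfrac{16}{77}\big(\tfrac1{11}+\tfrac1{12}+\tfrac1{24}\big)<0.128.
\]

\emph{The blocks with $p=13$.} It suffices to show that $\delta(K)<0.095$. For $C_{13}$, Lemma~\ref{lem:density}~(b) with $d=13$ and $e=27$ gives $\delta(K)\leq\frac1{13}+0.002$. For $\PSL_2(13)$, sorting integers by their $13$-adic valuation gives
\[
\delta(\{14,78,91,169\})=\tfrac{12}{13}\cdot\tfrac1{14}+\tfrac{12}{169}\cdot\tfrac27+\tfrac1{169}<0.0922,
\]
and the other elements of $D$ contribute less than $0.002$.

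\emph{The blocks with $p=17$.} It suffices to show that $\delta(K)<0.075$. For $C_{17}$ we have $\delta(D)<0.063$. For $\PSL_2(17)$, we have $\delta(\{18,256\})=17/288$ and $\delta(\{6,8,9\})=11/36$, so
\[
\delta(D)\leq\tfrac{16}{17}\cdot\tfrac{17}{288}+\tfrac{16}{289}\cdot\tfrac{11}{36}+\tfrac1{289}+0.00004<0.076.
\]
If $18\in K$, we may remove the multiples of $289$ that are coprime to $6$, which have density $1/867>0.001$. If $18\notin K$, we may remove $\theta_P/18>0.001$ by Lemma~\ref{lem:density}~(a).

\emph{The blocks $\{C_p\}$ with $p\geq19$.} Rosser and Schoenfeld \cite[(3.30)]{RS} proved that $\theta_P^{-1}<e^\gamma(\log p+1/\log p)$. Hence $\kappa_u(P)<5.45\log p$. No prime $\ell<p$ is congruent to $\pm1$ modulo $p$, so $d_\ell\geq\max(p,\ell^3)$ and
\[
\delta(K)\leq\frac1p+\int_1^\infty\min(p^{-1},y^{-3})\,dy=\tfrac32p^{-2/3}.
\]
This suffices for $p>400$.

Let $p<400$, and assume for now that $p\neq31,127$. Factoring $\ell^a-1$ for small $a$ shows that $d_2\geq2^9$, $d_3\geq3^7$ and $d_5\geq5^5$. Since $\sum_{\ell\geq7}\ell^{-3}\leq7^{-3}+\frac12\int_{10}^\infty y^{-3}\,dy$, we get $\sum_\ell1/d_\ell<0.0082$. Thus
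\[
\kappa_u(P)\delta(K)<5.45\,(p^{-1}+0.0082)\log p.
\]
The right-hand side is a convex function of $\log p$ in our range, and it is less than $0.98$ at both $p=19$ and $p=400$. For $p=127$ we add $1/d_2=1/128$ inside the parentheses, and the result is less than $0.64$.

Finally, let $p=31$, so that $\kappa_u(P)<17.95$. Here $d_2=32$, $d_3\geq3^7$, $d_5=125$, and $d_\ell\geq\ell^5$ for $\ell\geq7$. Lemma~\ref{lem:density}~(b) with $d=31$ and $e=32$ gives
\[
\delta(K)\leq\tfrac{46}{992}+\tfrac1{125}+0.0006<0.055<\tfrac1{17.95}.\qedhere
\]
\end{proof}

For the remaining block this argument falls short, since $\frac{35}6\delta(\{8,14\})=\frac{25}{24}$. We compensate by keeping track of how much of the group is covered by the parts of index divisible by $7$.

\begin{lemma}\label{lem:block-seven}
Consider a coset partition, with index set $K$, of a group $N$ of type $\{C_7,\PSL_2(7)\}$. Let $K_1$ be the set of elements of $K$ divisible by $7$, let $K_0=K\setminus K_1$, and let $\alpha$ be the proportion of $N$ covered by the parts with index in $K_1$. Then
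\begin{equation}\label{eq:seven}
5\,\delta(K_0)+\tfrac{35}4\,\delta(K_1)\leq1+\tfrac12\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\{k/7:k\in K_1\}$, so that the left-hand side is $5\delta(K_0)+\frac54\delta(L)$. If $K_0$ is empty, then $\alpha=1$ and \eqref{eq:seven} is clear. So assume that $K_0$ is nonempty. Then every element of $L$ is divisible by $2$, $3$ or $5$. Let $m$ be the least element of $L$, with $m=\infty$ if there is none.

We claim that $\alpha\geq1/m$ if $m\leq6$. By Lemma~\ref{lem:primitive}, a maximal subgroup whose index divides $7m$ has index $7$. A part of index $7m$ therefore lies in a coset $B$ of index $7$, and covers a proportion $1/m$ of it. By Lemma~\ref{lem:cosets}~(b), the parts of index prime to $7$ cover a proportion exactly $1-\alpha$ of $B$. This proves the claim.

Suppose first that $K$ contains a power of $2$. We show that $\delta(K_0)\leq1/8$. If $8\notin K$, then Lemma~\ref{lem:density}~(a) for the primes $2,3,5$ gives $\delta(K_0)\leq\frac18\cdot\frac{11}{15}+3^{-6}+5^{-6}<\frac18$. If $8\in K$, consider the action of $N$ on the eight cosets of the corresponding subgroup. Its image has order divisible by $7$. Any other subgroup in the partition is intransitive, and if its index is prime to $7$, then it contains an element acting as a $7$-cycle. Such a subgroup fixes a point, so its index is divisible by $8$, as required.

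All elements of $L$ are now even, and $\theta_P=8/35$. According as $m=2$, $m=4$, $m=6$ or $m\geq8$, Lemma~\ref{lem:density}~(a) bounds $\delta(L)$ by
\[
\tfrac12,\qquad\tfrac{27}{70},\qquad\tfrac{23}{70},\qquad\tfrac{61}{210}.
\]
The left-hand side of \eqref{eq:seven} is then at most $\frac54$, $1.11$, $1.04$, $0.99$, while the right-hand side is at least $\frac54$, $\frac98$, $\frac{13}{12}$, $1$.

Suppose next that $K$ contains no power of $2$. Then the elements of $K_0$ are multiples of $\{24,40,3^6,5^6\}$, so $\delta(K_0)<0.06$. According as $m=2$, $m=3$ or $m\geq4$, Lemma~\ref{lem:density}~(a) bounds $\delta(L)$ by
\[
\tfrac{11}{15},\qquad\tfrac{13}{21},\qquad\tfrac{19}{35}.
\]
The left-hand side of \eqref{eq:seven} is then at most $1.22$, $1.08$, $0.98$, while the right-hand side is at least $\frac54$, $\frac76$, $1$.
\end{proof}

We can now assemble these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
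Suppose that $G$ has a coset partition with distinct indices, which we may take to be faithful. Let $\cT$ be the last block that contains a composition factor of $G$, with its associated $P$ and $u$, and let $N=G^\cT$. Then $N$ is nontrivial and has type $\cT$. Moreover, $G/N\in\cR_u$ by Lemma~\ref{lem:seven} and Corollary~\ref{cor:extension}. If $\cT\neq\{C_7,\PSL_2(7)\}$, then Lemma~\ref{lem:count} with $M=1$ contradicts Lemma~\ref{lem:blocks}.

So let $\cT=\{C_7,\PSL_2(7)\}$, and let $I$ and $U$ be as in the proof of Lemma~\ref{lem:count}. Put $I_1=\{i\in I:7\mid n_i\}$ and $I_0=I\setminus I_1$. Since $7\nmid|G/N|$, we have $7\mid n_i$ if and only if $7\mid k_i$. For $x\in U$, let $\alpha(x)$ be the proportion of $x$ covered by the $A_i$ with $i\in I_1$. Apply Corollary~\ref{cor:supply} to $I_0$ with the primes $2,3,5$, and to $I_1$ with the primes $2,3,5,7$. This gives
\[
\sum_{x\in U}(1-\alpha(x))\leq5\sum_{x\in U}\delta(K_{I_0}(x)),\qquad\sum_{x\in U}\alpha(x)\leq\frac{35}6\sum_{x\in U}\delta(K_{I_1}(x)).
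\]
At least one of these inequalities is strict, as $I$ is nonempty. Adding $\frac32$ times the second to the first, we find that
\[
\sum_{x\in U}\Big(1+\frac{\alpha(x)}2\Big)<\sum_{x\in U}\Big(5\,\delta(K_{I_0}(x))+\frac{35}4\,\delta(K_{I_1}(x))\Big).
\]
This contradicts Lemma~\ref{lem:block-seven}, applied to the partition of each $x\in U$.
\end{proof}

\section{Conclusion and conjectures}\label{sec:conclusion}

Theorems~\ref{thm:bounded} and~\ref{thm:main} rest on the fact that a simple group has to be paid for only once, through the weight, no matter how often it occurs as a composition factor. We have no good bound for this cost as the simple group grows, and this is what keeps the method from reaching all groups. We expect the following to be true.

\begin{conjecture}\label{conj:union}
For each $\varepsilon>0$ there is a constant $C$ with the following property. If $A_1,\dots,A_s$ are cosets in a finite group, with distinct indices having no prime factor greater than $p$, then $\sum_i|A_i|\leq Cp^\varepsilon\,|\bigcup_iA_i|$.
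\end{conjecture}

When the nonabelian composition factors lie in a fixed finite set, Lemma~\ref{lem:rho}~(c) and the weight of Section~\ref{sec:bounded} give this with $\log p$ in place of $p^\varepsilon$, and with $C$ depending on that set. Passing to simple groups cannot by itself prove Conjecture~\ref{conj:union}, since every family of cosets can be realized inside an alternating group. The corresponding statement for partitions would be a uniform version of Theorem~\ref{thm:bounded}.

\begin{conjecture}
For each $M$ there is a $p_0$ such that, in any coset partition of any group in which no index occurs more than $M$ times, no index has a prime factor greater than $p_0$.
\end{conjecture}

The first simple group not covered by Theorem~\ref{thm:main} is $A_7$. Including it would require an analogue of Lemma~\ref{lem:seven} with little or no increase in the weights, as well as a treatment of its own block, where the estimates are already close to sharp.

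\end{document}
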